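\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tH}{\textnormal{H}}
\newcommand{\scc}{\textnormal{scc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Simple closed curves, homology covers and the norm of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Klukowski's theorem that every surface of genus at least two has an unbranched cover, of prime-power degree, whose rational homology is not spanned by lifts of simple closed curves. A cup product calculation in a homology cover lets us replace the surface group by a free group. The norm of a finite field then provides one nontrivial deck transformation which fixes the classes of all the lifts, and the Lefschetz fixed point theorem finishes the proof. The argument includes the prime 2. It also removes the hypotheses of solvability and odd order from Klukowski's theorem on non-kernel homology.
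\end{abstract}

\section{Introduction}\label{sec:introduction}

Write $\Sigma_{g,n}$ for the oriented surface with genus $g$ and $n$ punctures, and $\Sigma_g$ when $n = 0$. All our covers are finite, connected and unbranched. Given a cover $\widetilde{\Sigma} \rightarrow \Sigma_{g,n}$, the components of preimages of simple closed curves span a subspace
\begin{equation*}
\tH_1^{\scc} (\widetilde{\Sigma} ; \Q) \subseteq \tH_1 (\widetilde{\Sigma} ; \Q)
\end{equation*}
called the \emph{simple closed curve homology}. Our purpose is to give a short proof of the following result, which for odd $r$ is the main theorem of Klukowski \cite{Klukowski}.

\begin{theorem}\label{thm:scc}
Let $g \geq 2$ and $n \geq 0$, and let $r$ be any prime. Then $\Sigma_{g,n}$ has a cover $\widetilde{\Sigma}$ of $r$-power degree with $\tH_1^{\scc} (\widetilde{\Sigma} ; \Q) \neq \tH_1 (\widetilde{\Sigma} ; \Q)$.
\end{theorem}

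The problem goes back to March\'e and Looijenga; see \cite{MalesteinPutman} for its history. Farb and Hensel \cite{FarbHensel} related it to fixed vectors in representations of the deck group. Examples with integral coefficients are due to Koberda and Santharoubane \cite{KoberdaSantharoubane} and to Irmer \cite{Irmer}. With rational coefficients, Malestein and Putman \cite{MalesteinPutman} dealt with punctured surfaces, and Markovi\'c and To\v{s}i\'c \cite{MarkovicTosic} gave an example over $\Sigma_2$. As far as we know, the only previous proof for closed surfaces of every genus is that of \cite{Klukowski}. It realises arbitrary homogeneous polynomials of degree $r^k$ through power maps in quotients of the surface group. For this it combines two variants of the Magnus embedding, one of which requires solving the surface relation in quaternionic power series.

We keep the strategy of \cite[Proposition 2.3]{MalesteinPutman}, which is to control the powers of elements in a finite $r$-group. Groups of this kind had been studied earlier by Scoppola \cite{Scoppola}, in connection with Frobenius--Wielandt complements. We also follow \cite[Section 3.1]{Klukowski} in computing powers inside a truncated algebra. Our main contribution is the observation that the surface relation need not be solved at all: after one additional homology cover, the relevant homomorphism factors through a free group (Lemma \ref{lmm:free_quotient}). A second simplification is that the norm of a finite field replaces all the polynomials (Lemma \ref{lmm:norm}), after which no representation theory is needed.

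\subsection{Elevations and non-kernel homology}

An \emph{elevation} of a loop $\gamma$ to a cover is a closed curve obtained by lifting $\gamma$ repeatedly until the path first closes up. For a finite quotient $\theta \colon \pi_1 \Sigma_{g,n} \rightarrow Q$, let $\tH_1^{\theta \neq 1} (\widetilde{\Sigma} ; \Q)$ be the span of the elevations of all loops outside $\ker \theta$. Our method also gives the following.

\begin{theorem}\label{thm:nonkernel}
Let $g \geq 2$ and $n \geq 0$, and let $\theta \colon \pi_1 \Sigma_{g,n} \rightarrow Q$ be any nontrivial finite quotient. Then $\Sigma_{g,n}$ has a normal cover $\widetilde{\Sigma}$, of degree dividing a power of $|Q|$, with $\tH_1^{\theta \neq 1} (\widetilde{\Sigma} ; \Q) \neq \tH_1 (\widetilde{\Sigma} ; \Q)$.
\end{theorem}

For $Q$ solvable of odd order this is \cite[Theorem 2]{Klukowski}. The general case answers the question in \cite[Section 4]{Klukowski}.

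\paragraph{Translation into group theory.} Suppose that $\widetilde{\Sigma}$ corresponds to $R \leq \pi_1 \Sigma_{g,n}$. Joining elevations to the basepoint, we see that both subspaces above are spanned by classes $[\gamma^k] \in \tH_1 (R ; \Q)$, where $\gamma^k \in R$. For $\tH_1^{\scc}$ the element $\gamma \in \pi_1 \Sigma_{g,n}$ ranges over the nontrivial elements freely homotopic to simple closed curves, and for $\tH_1^{\theta \neq 1}$ it ranges over the complement of $\ker \theta$. An element normalising $R$ defines a deck transformation, which acts on $\tH_1 (R ; \Q)$ by conjugation. Powers of $\gamma$ commute, so, as in \cite{FarbHensel, MalesteinPutman},
\begin{equation}\label{eq:fixed}
\text{a deck transformation defined by a power of } \gamma \text{ fixes } [\gamma^k].
\end{equation}

\subsection{The key proposition}

Fix a prime $r$, and let $S$ be an oriented surface of finite type. An element of $\pi_1 S$ is \emph{$r$-primitive} if its class in $\tH_1 (S ; \F_r)$ is nonzero. We write $S'$ for the \emph{mod-$r$ homology cover} of $S$, so that
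\begin{equation*}
\pi_1 S' = \ker \big( \pi_1 S \rightarrow \tH_1 (S ; \F_r) \big).
\end{equation*}
This subgroup contains $x^r$ for every $x \in \pi_1 S$.

\begin{proposition}\label{prop:common_power}
Let $S$ have genus at least $2$. There exist a finite $r$-group $G$, an element $z \in G \setminus \{1\}$, and a homomorphism $\rho \colon \pi_1 S' \rightarrow G$ such that $z$ is a power of $\rho (x^r)$ for every $r$-primitive $x \in \pi_1 S$.
\end{proposition}

\subsection{Outline and prerequisites}

Sections \ref{ssec:nonseparating} and \ref{ssec:scc} deduce Theorem \ref{thm:scc} from Proposition \ref{prop:common_power}, and Section \ref{sec:existence} proves the proposition. Theorem \ref{thm:nonkernel} is proved in Section \ref{ssec:nonkernel}, which is not needed for Theorem \ref{thm:scc}.

Beyond basic algebra and topology of surfaces, we quote two classical facts.
\begin{enumerate}[label=(F\arabic*), noitemsep]
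\item\label{fact:lefschetz} If a self-map $f$ of a compact surface has no fixed points, then the Lefschetz number $\sum_i (-1)^i \operatorname{tr} \big( f_* \,|\, \tH_i ( - ; \Q) \big)$ is zero \cite[Theorem 2C.3]{Hatcher}.
\item\label{fact:symplectic} Every linear automorphism of $\tH^1 (\Sigma_g ; \F_r)$ which preserves the cup product pairing is induced by a homeomorphism. Indeed, the mapping class group surjects onto $\textnormal{Sp}_{2g} (\Z)$ \cite[Theorem 6.4]{FarbMargalit}, which surjects onto $\textnormal{Sp}_{2g} (\F_r)$ \cite{NewmanSmart}.
\end{enumerate}

\section{From common powers to homologies of covers}

\subsection{Simple closed curves in the homology cover}\label{ssec:nonseparating}

The following known lemma takes care of separating curves. For $r = 2$ it is part of a construction of Casson \cite[Section 2]{Livingston}; see also \cite{Irmer}.

\begin{lemma}\label{lmm:nonseparating}
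Let $\gamma$ be a simple closed curve on $\Sigma = \Sigma_g$ which does not bound a disk. Then every elevation of $\gamma$ to $\Sigma'$ is non-separating, and hence $r$-primitive.
\end{lemma}

\begin{proof}
If $\gamma$ is non-separating, then an elevation projects to a nonzero multiple of the nonzero class $[\gamma] \in \tH_1 (\Sigma ; \Q)$, so it cannot separate.

Otherwise $\gamma$ is null-homologous, so each elevation covers it with degree one. Cut $\Sigma'$ along all the elevations. Both sides of $\gamma$ have positive genus, so both contain a loop with no closed lift to $\Sigma'$. Each piece of $\Sigma'$ therefore covers its side with degree at least two, and so has at least two boundary circles. Thus all vertices of the finite dual graph have valence at least two, and the graph contains a cycle. An edge of this cycle is a non-separating elevation. The deck group permutes the elevations transitively, so none of them separates.

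Finally, a non-separating curve crosses some loop exactly once, so it is nonzero in homology modulo $r$.
\end{proof}

\subsection{Properness of simple closed curve homology}\label{ssec:scc}

\begin{proof}[Proof of Theorem \ref{thm:scc}, assuming Proposition \ref{prop:common_power}]
First let $n = 0$ and $\Sigma = \Sigma_g$. Apply the proposition to $S = \Sigma'$, obtaining $\rho \colon \pi_1 \Sigma'' \rightarrow G$ and $z$. The subgroup $R = \ker \rho$ gives a tower
\begin{equation*}
\widetilde{\Sigma} \longrightarrow \Sigma'' \longrightarrow \Sigma' \longrightarrow \Sigma
\end{equation*}
of covers of $r$-power degree. Since $z$ lies in the image of $\rho$, it is a nontrivial deck transformation of $\widetilde{\Sigma} \rightarrow \Sigma''$.

Let $\gamma \in \pi_1 \Sigma$ be nontrivial and freely homotopic to a simple closed curve. By Lemma \ref{lmm:nonseparating}, some power $x$ of $\gamma$ is an $r$-primitive element of $\pi_1 \Sigma'$. Then $z$ is a power of $\rho (x^r)$, so it is defined by a power of $\gamma$. By (\ref{eq:fixed}), $z$ acts as the identity on $\tH_1^{\scc} (\widetilde{\Sigma} ; \Q)$.

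On the other hand, $z$ preserves orientation and has no fixed points, so by \ref{fact:lefschetz} its trace on $\tH_1 (\widetilde{\Sigma} ; \Q)$ is $2$. This space has dimension at least $4$, so $z$ does not act on it as the identity. Hence $\tH_1^{\scc} (\widetilde{\Sigma} ; \Q) \neq \tH_1 (\widetilde{\Sigma} ; \Q)$.

For $n \geq 1$, delete $n$ points from $\Sigma$ and their preimages from $\widetilde{\Sigma}$. This gives a cover $\widetilde{\Sigma}^\circ \rightarrow \Sigma_{g,n}$ of the same degree. The map $\tH_1 (\widetilde{\Sigma}^\circ ; \Q) \rightarrow \tH_1 (\widetilde{\Sigma} ; \Q)$ is onto and sends $\tH_1^{\scc}$ into $\tH_1^{\scc}$, so $\tH_1^{\scc} (\widetilde{\Sigma}^\circ ; \Q)$ is proper as well.
\end{proof}

\begin{remark}\label{rmk:normal}
The cover can be made normal. Properness persists in any further cover, because covering maps are onto in rational homology and send elevations to multiples of elevations. So we may replace $R$ by the intersection $R_0$ of its conjugates. Whenever $R \triangleleft M \triangleleft \pi_1 \Sigma_{g,n}$, the group $M / R_0$ embeds in a finite product of copies of $M / R$, so no new primes enter the degree. For the tower above, take $M = \pi_1 \Sigma''$.
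\end{remark}

\subsection{Properness of non-kernel homology}\label{ssec:nonkernel}

The next lemma takes the place of Lemma \ref{lmm:nonseparating}. It is a variant of the stability lemma in \cite[Section 2.1]{Klukowski}, whose proof likewise divides a cohomology class by the degree of a cyclic cover.

\begin{lemma}\label{lmm:primitive_power}
Let $K$ be the kernel of a finite quotient $\theta$ of $\pi_1 \Sigma_{g,n}$. If $\theta (\gamma)$ has order $m$ and the prime $r$ divides $m$, then $\gamma^m$ is $r$-primitive in $K$.
\end{lemma}

\begin{proof}
The subgroup $P = \langle \gamma \rangle K$ is the fundamental group of an oriented surface, so its abelianisation is free abelian. Hence the map $P \rightarrow P / K \cong \Z / m$ with $\gamma \mapsto 1$ lifts to a homomorphism $f \colon P \rightarrow \Z$. Then $\frac{1}{m} f$ is integer-valued on $K$, and sends $\gamma^m$ to $f (\gamma) \equiv 1 \pmod r$.
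\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonkernel}, assuming Proposition \ref{prop:common_power}]
Let $r$ range over the primes dividing $|Q|$, and let $d$ be their product. For each $r$, apply the proposition to the cover with fundamental group $K = \ker \theta$. We obtain a characteristic subgroup $K_r \leq K$, a map $\rho_r \colon K_r \rightarrow G_r$ and an element $z_r \in G_r$. Put
\begin{equation*}
M = \bigcap_r K_r, \qquad \rho = (\rho_r)_r \colon M \rightarrow \prod_r G_r, \qquad R = \ker \rho.
\end{equation*}
The cover $\widetilde{\Sigma}$ corresponding to $R$ has degree dividing a power of $|Q|$. By Remark \ref{rmk:normal}, it suffices to prove properness for this cover.

Take $\gamma \notin K$, and let $r$ divide the order $m$ of $\theta (\gamma)$. By Lemma \ref{lmm:primitive_power}, $\gamma^m$ is $r$-primitive in $K$, and hence so is $\gamma^{md/r}$. Therefore $z_r$ is a power of $\rho_r (\gamma^{md})$. The factors of the product have coprime orders, so $z_r$, viewed in the product, is also a power of $\rho (\gamma^{md})$. Every $r$ occurs for some $\gamma$ by Cauchy's theorem, so the $z_r$ are commuting deck transformations of $\widetilde{\Sigma}$. By (\ref{eq:fixed}), each class $[\gamma^k]$ with $\gamma \notin K$ is fixed by one of them. It follows that the operator $e = \prod_r (1 - z_r)$ kills $\tH_1^{\theta \neq 1} (\widetilde{\Sigma} ; \Q)$.

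When expanded, $e$ is the identity plus a signed sum of nontrivial deck transformations. Replace the punctures by boundary circles and apply \ref{fact:lefschetz}: the alternating sum of the traces of $e$ on homology is $\chi (\widetilde{\Sigma}) \neq 0$. Since $e$ vanishes on $\tH_0$ and $\tH_2$, it does not vanish on $\tH_1 (\widetilde{\Sigma} ; \Q)$.
\end{proof}

\section{Existence of common powers}\label{sec:existence}

It remains to prove Proposition \ref{prop:common_power}. We construct $G$ and $z$ for a free group, and then map $\pi_1 S'$ to a free group.

\subsection{Free groups and the norm}

We use a skew polynomial ring in the sense of Ore \cite{Ore}. The formula for $(aT)^N$ below is familiar from the theory of cyclic algebras.

\begin{lemma}\label{lmm:norm}
Let $\varphi \colon F \rightarrow V$ be a homomorphism from a free group to a finite-dimensional $\F_r$-vector space. There exist a finite $r$-group $G$, an element $z \in G \setminus \{1\}$, and a homomorphism $\rho \colon F \rightarrow G$ such that $z$ is a power of $\rho (y)$ whenever $\varphi (y) \neq 0$.
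\end{lemma}

\begin{proof}
Choose a power $N$ of $r$ with $N \geq \dim V$, and regard $V$ as an additive subgroup of the field $\F_{r^N}$. Consider the ring of polynomials $a_0 + a_1 T + \dots + a_N T^N$ over this field, with multiplication determined by
\begin{equation*}
T a = a^r T \quad (a \in \F_{r^N}), \qquad T^{N+1} = 0.
\end{equation*}
The elements with $a_0 = 1$ form a finite $r$-group $G$ under multiplication, and the coefficient $a_1$ is a homomorphism from $G$ to the additive group of $\F_{r^N}$. The element $z = 1 + T^N$ satisfies $z^c = 1 + c T^N$, so it has order $r$.

Define $\rho (s) = 1 + \varphi (s) T$ for $s$ in a free basis of $F$. Then for every $y \in F$ we have $\rho (y) = 1 + u$, where $u = a T + (\text{higher terms})$ and $a = \varphi (y)$. As $N$ is a power of the characteristic,
\begin{equation*}
\rho (y)^N = 1 + u^N = 1 + (a T)^N = 1 + a^{1 + r + \dots + r^{N-1}} \, T^N.
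\end{equation*}
The last coefficient is the norm of $a$, which lies in $\F_r^\times$ when $a \neq 0$. In that case $\rho (y)^N$ generates $\langle z \rangle$.
\end{proof}

\subsection{Surface groups and division by $r$}

Let $p \colon S' \rightarrow S$ be the mod-$r$ homology cover. For $y \in \pi_1 S'$, the class $p_* [y]$ is divisible by $r$ in the free abelian group $\tH_1 (S ; \Z)$. So we have a homomorphism
\begin{equation*}
\varphi \colon \pi_1 S' \rightarrow \tH_1 (S ; \F_r), \qquad \varphi (y) = \tfrac{1}{r} \, p_* [y] \bmod r,
\end{equation*}
and it satisfies $\varphi (x^r) = [x]$ for all $x \in \pi_1 S$.

\begin{lemma}\label{lmm:free_quotient}
If $S$ has genus $h \geq 2$, then $\varphi$ factors through a free group.
\end{lemma}

\begin{proof}
If $S$ has punctures then $\pi_1 S'$ is itself free. Assume that $S$ is closed, so that $p$ has degree $r^{2h}$. Write $\omega$ for the cup product pairing on either surface. For $u \in \tH^1 (S ; \Z)$ the class $\frac{1}{r} p^* u$ is integral. The reductions modulo $r$ of these classes form a subspace $L \subseteq \tH^1 (S' ; \F_r)$, which contains the coordinates of $\varphi$. This subspace is isotropic, because $h \geq 2$ gives
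\begin{equation}\label{eq:isotropic}
\omega \big( \tfrac{1}{r} p^* u , \tfrac{1}{r} p^* v \big) = \frac{\deg p}{r^2} \, \omega (u, v) = r^{2h-2} \, \omega (u, v) \equiv 0 \pmod r.
\end{equation}

The rest is a standard argument from the study of group actions on surfaces (compare \cite{Edmonds}). Take a standard presentation $\pi_1 S' = \langle s_i, t_i \mid \prod_i [s_i, t_i] \rangle$. The classes vanishing on all the $t_i$ form a Lagrangian subspace of $\tH^1 (S' ; \F_r)$. A basis of $L$ extends to a symplectic basis, so some symplectic automorphism carries $L$ into this Lagrangian. By \ref{fact:symplectic}, after moving the generators by a homeomorphism we may assume that $L$ vanishes on all the $t_i$. Then $\varphi (t_i) = 0$ for all $i$, so $\varphi$ factors through the quotient of $\pi_1 S'$ by the normal closure of the $t_i$. This quotient is free on the $s_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:common_power}]
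By Lemma \ref{lmm:free_quotient}, $\varphi$ is a composition $\pi_1 S' \rightarrow F \rightarrow \tH_1 (S ; \F_r)$ with $F$ free. Apply Lemma \ref{lmm:norm} to the second map, and let $\rho$ be the resulting composition $\pi_1 S' \rightarrow F \rightarrow G$. If $x \in \pi_1 S$ is $r$-primitive then $\varphi (x^r) = [x] \neq 0$, so $z$ is a power of $\rho (x^r)$.
\end{proof}

This completes the proofs of Theorems \ref{thm:scc} and \ref{thm:nonkernel}.

\section{Comments}

The genus enters Proposition \ref{prop:common_power} only through the factor $r^{2h-2}$ in (\ref{eq:isotropic}). For the closed torus this factor is $1$, and Theorem \ref{thm:scc} is indeed false there.

The free quotient has to be taken in a cover. A cover of $\Sigma_g$ which extends to a cover of handlebodies always has $\tH_1^{\scc} = \tH_1$ with rational coefficients, as Y\"uksel \cite[Proposition 1.1]{Yuksel} deduced from work of Boggi, Putman and Salter \cite{BoggiPutmanSalter}. In our tower it is the top stage $\widetilde{\Sigma} \rightarrow \Sigma''$ that extends in this way. Since $\rho$ is defined only on a finite-index subgroup, we do not recover the auxiliary result of \cite{Klukowski} that closed surface groups have polynomial substitutes. Neither theorem requires it.

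\begin{thebibliography}{99}

\bibitem{BoggiPutmanSalter}
M.~Boggi, A.~Putman and N.~Salter.
Generating the homology of covers of surfaces.
arXiv:2305.13109.

\bibitem{Edmonds}
A.~Edmonds.
Surface symmetry I.
\emph{Michigan Math. J.} 29 (1982), 171--183.

\bibitem{FarbHensel}
B.~Farb and S.~Hensel.
Finite covers of graphs, their primitive homology, and representation theory.
\emph{New York J. Math.} 22 (2016), 1365--1391.

\bibitem{FarbMargalit}
B.~Farb and D.~Margalit.
\emph{A primer on mapping class groups}.
Princeton University Press, 2012.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic topology}.
Cambridge University Press, 2002.

\bibitem{Irmer}
I.~Irmer.
Lifts of simple curves in finite regular coverings of closed surfaces.
arXiv:1508.04815.

\bibitem{Klukowski}
A.~Klukowski.
Simple closed curves, non-kernel homology and Magnus embedding.
arXiv:2304.13196.

\bibitem{KoberdaSantharoubane}
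T.~Koberda and R.~Santharoubane.
Quotients of surface groups and homology of finite covers via quantum representations.
\emph{Invent. Math.} 206 (2016), 269--292.

\bibitem{Livingston}
C.~Livingston.
Maps of surface groups to finite groups with no simple loops in the kernel.
arXiv:math/0002162.

\bibitem{MalesteinPutman}
J.~Malestein and A.~Putman.
Simple closed curves, finite covers of surfaces, and power subgroups of $\textnormal{Out}(F_n)$.
\emph{Duke Math. J.} 168 (2019), 2701--2726.

\bibitem{MarkovicTosic}
V.~Markovi\'c and O.~To\v{s}i\'c.
The second variation of the Hodge norm and higher Prym representations.
\emph{J. Topol.} 17 (2024).

\bibitem{NewmanSmart}
M.~Newman and J.~R.~Smart.
Symplectic modulary groups.
\emph{Acta Arith.} 9 (1964), 83--89.

\bibitem{Ore}
O.~Ore.
Theory of non-commutative polynomials.
\emph{Ann. of Math.} 34 (1933), 480--508.

\bibitem{Scoppola}
C.~M.~Scoppola.
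Groups of prime power order as Frobenius--Wielandt complements.
\emph{Trans. Amer. Math. Soc.} 325 (1991), 855--874.

\bibitem{Yuksel}
E.~Y\"uksel.
Geometric curve homology and non-virtually geometric words in free groups.
arXiv:2612.34424.

\end{thebibliography}

\end{document}
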